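\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}
\newenvironment{answer}{\begin{quote}}{\end{quote}}

\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\herdisc}{herdisc}
\DeclareMathOperator{\wcol}{wcol}
\DeclareMathOperator{\WReach}{WReach}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Ss}{\mathscr{S}}
\newcommand{\Ff}{\mathscr{F}}
\newcommand{\Pp}{\mathcal{P}}
\renewcommand{\phi}{\varphi}

\title{Discrepancy and Local Separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grobler, Jiang, Ossona de Mendez, Siebertz, and Vigny characterized bounded expansion, among monotone graph classes, by the boundedness of the hereditary discrepancy of all first-order definable set systems. We give a short proof of this theorem that uses no quantifier elimination. The upper bound comes from one induction on formulas and one inclusion--exclusion over weakly reachable sets. The only theorems we quote are the Beck--Fiala Theorem and the boundedness of weak coloring numbers.

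The converse rests on an inequality between discrepancy and degeneracy. We shorten its proof too, and in doing so improve its lower bound from $\Omega(\log\deg(G))$ to the optimal order $\Omega(\sqrt{\deg(G)})$.
\end{abstract}

\section{Introduction and two motivating examples}\label{sec:intro}

The discrepancy of a set system tells how evenly a single red/blue coloring can split all of its sets. By a theorem of Beck and Fiala~\cite{BF}, it is bounded as soon as each element lies in a bounded number of sets. Set systems arising from sparse graphs often fail this hypothesis: the center of a star already lies in all neighborhoods but one.

Nevertheless, Grobler, Jiang, Ossona de Mendez, Siebertz, and Vigny~\cite{GJOSV} showed that every first-order formula defines set systems of bounded hereditary discrepancy on every class with bounded expansion, such as the class of planar graphs. They also showed that no other monotone class has this property. Two questions, adapted from their paper, illustrate the two directions.

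\begin{problem}
Can the edges of a planar graph be colored red and blue so that, for all vertices $u,v$, the two colors are balanced up to an absolute constant on the union of the $uv$-paths of length at most $100$?
\end{problem}
\begin{answer}
Yes, by Theorem~\ref{thm:main}. Here both the elements and the sets are indexed by pairs of vertices, which is why the theorem deals with tuples.
\end{answer}

\begin{problem}\label{pb:deg}
Suppose that the neighborhoods of each subgraph of $G$ form a set system of discrepancy at most $1$. How large can the degeneracy of $G$ be?
\end{problem}
\begin{answer}
It is at most $45$ (see Section~\ref{sec:deg}). The bound obtained in~\cite{GJOSV} is $1303$.
\end{answer}

Our purpose is to give a direct proof of the characterization. The idea is as follows. In a class with bounded expansion, each tuple $\bar a$ has a small set $W(\bar a)$ of vertices such that $W(\bar a)\cap W(\bar b)$ meets all short paths between $\bar a$ and $\bar b$. Once this intersection is known, a formula $\phi(\bar a;\bar b)$ depends only on a bounded amount of information about $\bar a$. Inclusion--exclusion expresses the condition $W(\bar a)\cap W(\bar b)=S$ through conditions $T\subseteq W(\bar a)$. Each $\bar a$ satisfies only boundedly many of these, so the Beck--Fiala Theorem applies.

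Section~\ref{sec:prel} contains the definitions, the theorem, and a comparison with earlier work. Section~\ref{sec:deg} treats degeneracy, Section~\ref{sec:wcol} carries out the inclusion--exclusion, and Section~\ref{sec:logic} supplies the logical lemma and completes the proof. In Section~\ref{sec:conc} we show that an exponential dependence on the weak coloring numbers is unavoidable, which corrects an estimate in~\cite{GJOSV}.

\section{Preliminaries and statement of the theorem}\label{sec:prel}

\subsection{Combinatorial discrepancy}

Let $\Ss$ be a family of subsets of a finite set $U$. Given $X\subseteq U$, a map $\chi\colon X\to\{-1,1\}$, and $F\subseteq U$, we write $\chi(F)=\sum_{u\in F\cap X}\chi(u)$. The \emph{discrepancy} and the \emph{hereditary discrepancy} of $\Ss$ are
\[
\disc(\Ss)=\min_{\chi\colon U\to\{-1,1\}}\ \max_{F\in\Ss}|\chi(F)|,
\qquad
\herdisc(\Ss)=\max_{X\subseteq U}\ \min_{\chi\colon X\to\{-1,1\}}\ \max_{F\in\Ss}|\chi(F)|.
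\]

\begin{theorem}[Beck, Fiala~\cite{BF}]\label{thm:BF}
If $t\geq 1$ and no element belongs to more than $t$ sets of $\Ss$, then $\herdisc(\Ss)<2t$.
\end{theorem}

\subsection{Sparse graph classes}

Graphs are finite and simple. The \emph{degeneracy} $\deg(G)$ is the largest minimum degree of a subgraph of $G$. It is at least half of the average degree of $G$. We put $\Ss^E(G)=\{N_G(v):v\in V(G)\}$. In the \emph{power} $G^d$, two distinct vertices are adjacent when their distance in $G$ is at most $d$.

A class $\Cc$ is \emph{monotone} if it contains all subgraphs of its members. It has \emph{bounded expansion}~\cite{Sparsity} if for each $r$ there is a bound on the average degree of the graphs that can be turned into a subgraph of a member of $\Cc$ by subdividing each edge into a path of length at most $r$.

Given a linear order on $V(G)$, let $\WReach_r[v]$ be the set of vertices $u$ such that $u$ is the least vertex of some $uv$-path of length at most $r$. Throughout, paths of length $0$ are allowed. The \emph{weak coloring number} $\wcol_r(G)$, due to Kierstead and Yang~\cite{KY}, is the least value of $\max_v|\WReach_r[v]|$ over all orders.

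\begin{theorem}[Zhu~\cite{Zhu}; see also~\cite{Sparsity}]\label{thm:Zhu}
If $\Cc$ has bounded expansion, then $\wcol_r$ is bounded on $\Cc$ for every $r$.
\end{theorem}

A set $S\subseteq V(G)$ \emph{$r$-separates} two tuples $\bar a$ and $\bar b$ if every path of length at most $r$ from an entry of $\bar a$ to an entry of $\bar b$ has a vertex in $S$, possibly an endpoint.

\subsection{Definable set systems}

A \emph{colored graph} is a graph equipped with unary predicates. A \emph{monadic expansion} of $\Cc$ is a class of colored graphs whose underlying graphs lie in $\Cc$. Formulas are first-order and may use equality, adjacency, and the predicates. For a formula $\phi(\bar x;\bar y)$ and a colored graph $G$ with vertex set $V$, we put
\[
\phi(G,\bar b)=\{\bar a\in V^{|\bar x|}:G\models\phi(\bar a;\bar b)\},
\qquad
\Ss^\phi(G)=\{\phi(G,\bar b):\bar b\in V^{|\bar y|}\}.
\]
The \emph{quantifier rank} of $\phi$ is the nesting depth of its quantifiers.

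\subsection{The theorem and earlier work}

We prove the following result, which is Theorem~6.2 of~\cite{GJOSV}. (Statement numbers refer to the arXiv version of that paper.)

\begin{theorem}\label{thm:main}
For a monotone class $\Cc$ of graphs, these three conditions are equivalent:
\begin{enumerate}[(i)]
\item $\Cc$ has bounded expansion;
\item for every monadic expansion $\Cc^+$ of $\Cc$ and every formula $\phi(\bar x;\bar y)$, the numbers $\herdisc(\Ss^\phi(G))$ with $G\in\Cc^+$ are bounded;
\item for every $d\geq 1$, the numbers $\herdisc(\Ss^E(G^d))$ with $G\in\Cc$ are bounded.
\end{enumerate}
\end{theorem}

The hard implication is (i)$\Rightarrow$(ii). In~\cite{GJOSV}, graphs are encoded as structures with unary functions by means of fraternal augmentations. Quantifiers are then eliminated as in Dvo\v r\'ak, Kr\'al', and Thomas~\cite{DKT}, using centered colorings and an elimination theorem for bounded treedepth. Finally, quantifier-free formulas are rewritten as Boolean combinations of set systems of bounded degree. Other proofs of quantifier elimination are available~\cite{SBE,KS}; see also the survey~\cite{Sie}. Our argument needs none of these steps, and it never modifies the graph or the signature.

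The closest work in method is that of Dreier~\cite{Dre}, continued in~\cite{DGKPT}. Dreier combines separators coming from generalized coloring numbers with the local Feferman--Vaught theorem of Pilipczuk, Siebertz, and Toru\'nczyk~\cite{PST}. From these he builds sparse decompositions of the graphs defined by formulas with two free variables. We borrow this pairing of tools. The new point is that, for discrepancy, no decomposition has to be built: inclusion--exclusion can be applied to the separator itself, for tuples of any length (Theorem~\ref{thm:sep}). A weak form of the local Feferman--Vaught theorem is then enough, and we prove it from scratch (Lemma~\ref{lem:local}).

Two further ideas come from~\cite{GJOSV}: using inclusion--exclusion together with the Beck--Fiala Theorem, and comparing the number of subgraphs with the number of colorings to get a lower bound.

\section{Discrepancy and degeneracy}\label{sec:deg}

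The implication (iii)$\Rightarrow$(i) will follow from the lower bound in the next theorem. The upper bound and its proof are those of~\cite{GJOSV}, and are included for completeness.

\begin{theorem}\label{thm:deg}
Every graph $G$ with at least one edge satisfies
\[
\frac{\sqrt{\pi\deg(G)}}{8}-\frac12\ \leq\ \max_{H\subseteq G}\disc(\Ss^E(H))\ <\ 3\deg(G).
\]
\end{theorem}

\begin{proof}
Let $d=\deg(G)$ and let $c$ be the maximum in the statement. Take a subgraph of minimum degree $d$ and a maximum cut $(A,B)$ of it, with $|A|\geq|B|$. By maximality, each $v\in A$ has at least $m=\lceil d/2\rceil$ edges to $B$. Select $m$ of them for each $v\in A$. Let $H$ be the random graph on $A\cup B$ that keeps each selected edge independently with probability $1/2$.

Fix $\chi\colon B\to\{-1,1\}$. The variables $\chi(N_H(v))$, for $v\in A$, are independent. Each is a sum of $m$ independent terms that are uniform on $\{0,1\}$ or on $\{-1,0\}$. It is therefore a shifted binomial variable, and takes any given value with probability at most
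\[
2^{-m}\binom{m}{\lfloor m/2\rfloor}\leq\sqrt{\frac{2}{\pi m}}\leq\frac{2}{\sqrt{\pi d}}.
\]
For every outcome $H$, one of the $2^{|B|}$ maps $\chi$ has $|\chi(N_H(v))|\leq c$ for all $v\in A$. The union bound gives
\[
1\leq 2^{|B|}\left(\frac{2(2c+1)}{\sqrt{\pi d}}\right)^{|A|}\leq\left(\frac{4(2c+1)}{\sqrt{\pi d}}\right)^{|A|}.
\]
Hence $\sqrt{\pi d}\leq 4(2c+1)$, which is the lower bound.

For the upper bound, orient a given subgraph of $G$ with out-degrees at most $d$. Each vertex lies in at most $d$ in-neighborhoods, so Theorem~\ref{thm:BF} gives a coloring with discrepancy less than $2d$ on all in-neighborhoods. The out-neighbors of a vertex add at most $d$.
\end{proof}

\paragraph{About the lower bound.}
As $c$ is a non-negative integer, we get $\pi d\leq16(2c+1)^2\leq16^{c+1}$. This implies the bound $c\geq\frac14\log_2(\pi d)-2$ of~\cite[Theorem~3.1]{GJOSV}, where the existence of a polynomial bound was left open. The order $\sqrt d$ is optimal, since $c\leq6\sqrt n$ for $G=K_n$ by Spencer's theorem~\cite{Spe}. For $c\leq 1$ we obtain $d\leq144/\pi<46$, which answers Problem~\ref{pb:deg}.

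\section{Discrepancy and weak coloring numbers}\label{sec:wcol}

This section involves no logic. We bound the discrepancy of any set system in which little information passes through a small local separator.

\begin{theorem}\label{thm:sep}
Let $G$ be a graph with vertex set $V$ and $\wcol_r(G)\leq w$, and let $\Ss=\{R_{\bar b}:\bar b\in V^\ell\}$ be a family of subsets of $V^k$. Assume that for every $S\subseteq V$ with $|S|\leq\ell w$ there is a partition $\Pp_S$ of $V^k$ into at most $N$ parts with the following property:
\begin{quote}
if $\bar a$ and $\bar a'$ lie in the same part and $S$ $r$-separates each of them from $\bar b$, then $\bar a\in R_{\bar b}\iff\bar a'\in R_{\bar b}$.
\end{quote}
Then $\herdisc(\Ss)<2N\cdot3^{(k+\ell)w}$.
\end{theorem}

\begin{proof}
Fix an order witnessing $\wcol_r(G)\leq w$. For a tuple $\bar a$, let $W(\bar a)=\bigcup_i\WReach_r[a_i]$, so that $|W(\bar a)|\leq|\bar a|\,w$. The set $W(\bar a)\cap W(\bar b)$ $r$-separates $\bar a$ and $\bar b$, because it contains the least vertex of every path of length at most $r$ between them.

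For $T\subseteq V$ let $U_T=\{\bar a\in V^k:T\subseteq W(\bar a)\}$, and consider the set system
\[
\Ff=\{A\cap U_T\ :\ S\subseteq T\subseteq V,\ |T|\leq\ell w,\ A\in\Pp_S\}.
\]
A tuple $\bar a$ lies in at most $3^{kw}$ of these sets: there are at most $3^{kw}$ pairs $S\subseteq T\subseteq W(\bar a)$, and $A$ must be the part of $\Pp_S$ containing $\bar a$. Given $X\subseteq V^k$, Theorem~\ref{thm:BF} thus provides $\chi\colon X\to\{-1,1\}$ with $|\chi(F)|<2\cdot3^{kw}$ for all $F\in\Ff$.

Now fix $\bar b\in V^\ell$. The sets $Z_S=\{\bar a\in V^k:W(\bar a)\cap W(\bar b)=S\}$, for $S\subseteq W(\bar b)$, are disjoint and cover $V^k$, and $S$ $r$-separates every member of $Z_S$ from $\bar b$. By the assumption, $R_{\bar b}$ is therefore a disjoint union of sets $A\cap Z_S$ with $S\subseteq W(\bar b)$ and $A\in\Pp_S$. For each of them,
\[
\chi(A\cap Z_S)=\sum_{T:\ S\subseteq T\subseteq W(\bar b)}(-1)^{|T\setminus S|}\,\chi(A\cap U_T).
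\]
Indeed, for $\bar a\in A\cap X$, the coefficient of $\chi(\bar a)$ on the right is the sum of $(-1)^{|T\setminus S|}$ over all $T$ with $S\subseteq T\subseteq W(\bar a)\cap W(\bar b)$. This sum is $1$ if $\bar a\in Z_S$ and $0$ otherwise.

Thus $\chi(R_{\bar b})$ is a signed sum of numbers $\chi(F)$ with $F\in\Ff$, with at most one term for each triple $(S,T,A)$ such that $S\subseteq T\subseteq W(\bar b)$ and $A\in\Pp_S$. There are at most $N\cdot3^{\ell w}$ such triples, and the bound follows.
\end{proof}

\section{Locality and classes with bounded expansion}\label{sec:logic}

We now check that definable set systems satisfy the assumption of Theorem~\ref{thm:sep}. This holds in all graphs, sparse or not.

Let $G$ be a colored graph with vertex set $V$ and let $S\subseteq V$. Consider disjoint tuples of variables $\bar x_1,\dots,\bar x_m$, called \emph{blocks}. An assignment of vertices to the variables is \emph{$r$-separated} if $S$ $r$-separates the values of any two distinct blocks. A \emph{test} is a condition on a single block, that is, a condition $\bar x_i\in A$ where $A$ is an arbitrary subset of $V^{|\bar x_i|}$.

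The next lemma is a weak form of the local Feferman--Vaught theorem~\cite{Dre,PST}, and the distinction between near and far witnesses goes back to Gaifman~\cite{Gai}. The proof is short because tests may depend on $G$ and $S$ in any way, and need not be definable.

\begin{lemma}\label{lem:local}
For every formula $\phi(\bar x_1,\dots,\bar x_m)$ of quantifier rank at most $q$ and every $s$, there is an integer $n$ with the following property. For every colored graph $G$ and every set $S$ of at most $s$ vertices, $\phi$ agrees on all $4^q$-separated assignments with a Boolean combination of at most $n$ tests.
\end{lemma}

\begin{proof}
We use induction on $\phi$, for all choices of blocks at once. Below, ``bounded'' means bounded independently of $G$ and $S$.

An atomic formula whose variables lie in one block is a test. Any other atomic formula is $R(x,y)$, where $R$ is equality or adjacency and $x,y$ lie in distinct blocks. On a $1$-separated assignment it can hold only if $x\in S$ or $y\in S$, so it agrees with
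\[
\bigvee_{v\in S}\Bigl(\bigl(x=v\wedge R(v,y)\bigr)\vee\bigl(R(x,v)\wedge y=v\bigr)\Bigr),
\]
a combination of at most $4s$ tests. Boolean connectives are immediate.

It remains to treat $\phi=\exists z\,\psi$. Put $r=4^{q-1}$ and consider only $4r$-separated assignments of $\bar x_1,\dots,\bar x_m$. For a vertex or tuple $\bar a$, let $B(\bar a)$ be the set of vertices joined to an entry of $\bar a$ by a path of length at most $r$ in $G-S$. Entries in $S$ contribute nothing to $B(\bar a)$. Then $\phi$ is the disjunction of the $m+1$ conditions
\[
\exists z\in B(\bar x_i)\ \psi\quad(1\leq i\leq m)
\qquad\text{and}\qquad
\exists z\notin B(\bar x_1)\cup\dots\cup B(\bar x_m)\ \psi,
\]
which we handle one at a time.

\smallskip\noindent\emph{Near witnesses.}
If $z\in B(\bar x_i)$, appending $z$ to the $i$th block gives an $r$-separated assignment, by the triangle inequality in $G-S$. By induction, we may replace $\psi$ by a Boolean combination of boundedly many tests for these new blocks. Write it as a bounded disjunction of conjunctions, each with exactly one test per block. The quantifier distributes over the disjunction, and in each conjunction it affects only the test $\bar x_iz\in A$ that involves $z$. The resulting condition $\exists z\in B(\bar x_i)\ (\bar x_iz\in A)$ is a test on $\bar x_i$.

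\smallskip\noindent\emph{Far witnesses.}
If $z$ lies in no $B(\bar x_i)$, making $z$ a block of its own gives an $r$-separated assignment. Rewrite $\psi$ and distribute the quantifier as before. The test involving $z$ now reads $z\in P$ for a fixed set $P\subseteq V$, and the quantifier turns it into the negation of
\begin{equation}\label{eq:cover}
P\subseteq B(\bar x_1)\cup\dots\cup B(\bar x_m).
\end{equation}
So it suffices to express~\eqref{eq:cover} by boundedly many tests. If no assignment satisfies~\eqref{eq:cover}, there is nothing to do. Otherwise, fix one that does, and let $v_1,\dots,v_h$ be its entries, where $h=|\bar x_1|+\dots+|\bar x_m|$. Then $P$ is the union of the fixed sets $P_j=P\cap B(v_j)$. For any $4r$-separated assignment, each $P_j$ meets at most one of the sets $B(\bar x_i)$, since otherwise two blocks would be joined in $G-S$ by a walk of length at most $4r$ through $v_j$. Hence~\eqref{eq:cover} agrees with
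\[
\bigwedge_{j=1}^{h}\ \bigvee_{i=1}^{m}\ \bigl(P_j\subseteq B(\bar x_i)\bigr),
\]
a combination of $hm$ tests.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i)$\Rightarrow$(ii). Let $\phi(\bar x;\bar y)$ have quantifier rank $q$, and put $k=|\bar x|$, $\ell=|\bar y|$, and $r=4^q$. By Theorem~\ref{thm:Zhu}, some $w$ bounds $\wcol_r$ on $\Cc$. Let $n$ be given by Lemma~\ref{lem:local} for the two blocks $\bar x,\bar y$ and $s=\ell w$. For $G\in\Cc^+$ and $S\subseteq V(G)$ with $|S|\leq s$, let $\Pp_S$ group the tuples of $V(G)^k$ by the outcomes of the tests on $\bar x$ that the lemma provides. These partitions satisfy the assumption of Theorem~\ref{thm:sep} for $R_{\bar b}=\phi(G,\bar b)$ and $N=2^n$. Therefore
\[
\herdisc(\Ss^\phi(G))<2^{n+1}\,3^{(k+\ell)w}.
\]

(ii)$\Rightarrow$(iii). The condition $1\leq\dist(x,y)\leq d$ is first-order.

(iii)$\Rightarrow$(i). Suppose that $\Cc$ does not have bounded expansion. Being monotone, it contains, for some $r$, subdivisions of graphs of arbitrarily large average degree in which all edges become paths of length at most $r$. Keeping only the edges whose paths have the most frequent length divides the average degree by at most $r$. So there are a single $d\leq r$ and graphs $H$ of arbitrarily large degeneracy such that $\Cc$ contains the graph $H'$ obtained by subdividing each edge of $H$ into a path of length exactly $d$. By Theorem~\ref{thm:deg} and monotonicity, we may pass to subgraphs and assume that $\disc(\Ss^E(H))$ is arbitrarily large. For $G=H'$ and $v\in V(H)$ we have $N_{G^d}(v)\cap V(H)=N_H(v)$. Thus $\herdisc(\Ss^E(G^d))\geq\disc(\Ss^E(H))$, and (iii) fails.
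\end{proof}

As in~\cite{GJOSV}, monotonicity is needed only for the last implication.

\section{Concluding remarks}\label{sec:conc}

For graph powers, Theorem~\ref{thm:sep} gives an explicit bound without Lemma~\ref{lem:local}.

\begin{corollary}
For every graph $G$ and every $d\geq1$, we have $\herdisc(\Ss^E(G^d))<2\,(9d+18)^{\wcol_d(G)}$.
\end{corollary}

\begin{proof}
Let $w=\wcol_d(G)$ and $\delta(u,v)=\min(\dist(u,v),d+1)$. If $S$ $d$-separates $a$ and $b$, then $\delta(a,b)$ is the minimum of $d+1$ and the numbers $\delta(a,v)+\delta(v,b)$ with $v\in S$. So we may let $\Pp_S$ group the vertices $a$ by the vector $(\delta(a,v))_{v\in S}$, and apply Theorem~\ref{thm:sep} with $r=d$, $k=\ell=1$, and $N=(d+2)^w$.
\end{proof}

A polynomial bound, $(2d\wcol_{d-1}(G)+1)\wcol_d(G)$, is stated in Lemma~4.1 and Theorem~4.1 of the arXiv version of~\cite{GJOSV}. Its proof bounds the discrepancy of a union of sets by the sum of their discrepancies, although the sets may overlap. The next example shows that this bound fails for $d=2$, and that the exponential cost of inclusion--exclusion cannot be avoided. It is a variant of the exponential lower bounds for high-dimensional boxes~\cite{CL,MNT}. The qualitative consequence drawn in~\cite[Corollary~4.1]{GJOSV} remains true, as it is part of Theorem~\ref{thm:main}.

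\begin{example}
For every $t\geq1$ there is a graph $G$ with $\wcol_r(G)\leq7t+1$ for all $r$ and $\herdisc(\Ss^E(G^2))\geq2^{t/2-1}$.
\end{example}

\begin{proof}
Let $\Pi$ and $\Lambda$ be the sets of points and lines of the Fano plane. The graph $G$ has $7t$ \emph{hubs} $(i,p)$, where $1\leq i\leq t$ and $p\in\Pi$. Its other vertices, and all its edges, are as follows:
\begin{itemize}
\item each $(p_1,\dots,p_t)\in\Pi^t$ is adjacent to the hubs $(i,p_i)$;
\item each $(L_1,\dots,L_t)\in\Lambda^t$ is adjacent to the hubs $(i,p)$ with $p\notin L_i$;
\item one further vertex $o$ is adjacent to all hubs.
\end{itemize}
Every edge contains a hub. If the hubs come first in the order, a vertex can thus weakly reach only hubs and itself, so $\wcol_r(G)\leq7t+1$.

The line--point incidence matrix $M$ satisfies $M^{\mathsf T}M=2I+J$, where $J$ is the all-ones matrix. Hence all singular values of the Kronecker power $M^{\otimes t}$ are at least $2^{t/2}$, and every $\chi\colon\Pi^t\to\{-1,1\}$ satisfies $\|M^{\otimes t}\chi\|_2^2\geq2^t\,7^t$. As $M^{\otimes t}$ has $7^t$ rows, some $\bar L\in\Lambda^t$ has $|\chi(L_1\times\dots\times L_t)|\geq2^{t/2}$. By construction,
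\[
\chi(L_1\times\dots\times L_t)=\chi(N_{G^2}(o))-\chi(N_{G^2}(\bar L)),
\]
so one of the two terms on the right has absolute value at least $2^{t/2-1}$.
\end{proof}

\end{document}
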